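# Support functions without surjectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotem characterized the support function of a log-concave function by three axioms: it is an order embedding, it extends the support function of convex sets, and its range is closed under addition. We show that the second axiom can be reduced to the requirement that the range contain the zero function. We also remove the third axiom and classify the resulting maps, under a much weaker form of the second axiom and on every class of $\alpha$-concave functions with $-\infty<\alpha\le0$. Finally, for the Asplund sum, injectivity and additivity alone characterize the support function.

## 1. Introduction

Let $\mathrm{Cvx}$ be the set of lower semicontinuous convex functions $\varphi:\mathbb R^n\to(-\infty,\infty]$ with $\varphi\not\equiv\infty$. Write $\operatorname{dom}\varphi=\{\varphi<\infty\}$, and let $\varphi^*$ be the Legendre transform. On $\mathrm{LC}=\{e^{-\varphi}:\varphi\in\mathrm{Cvx}\}$, the support function and the Asplund sum are
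$$h_f=(-\log f)^*,\qquad (f\star g)(x)=\sup_{y+z=x}f(y)g(z).$$

We use the following terms.

- A map $S$ is an *order embedding* if $f\le g\iff Sf\le Sg$.
- A set $\mathcal R\subset\mathrm{Cvx}$ is *closed under addition* if $F+G\in\mathcal R$ whenever $F,G\in\mathcal R$ and $F+G\not\equiv\infty$.
- A map $S:\mathrm{LC}\to\mathrm{Cvx}$ is *standard* if $Sf(y)=C\,h_f(By)+\ell(y)$, where $C>0$, $B$ is an affine bijection of $\mathbb R^n$, and $\ell$ is an affine function.

### Previous results

Artstein-Avidan and Milman proved that every **surjective** order embedding $\mathrm{LC}\to\mathrm{Cvx}$ is standard [3]. They also proved that every **bijection** taking $\star$ to $+$ is standard with $\ell=0$ [4]. The first theorem was extended to Banach spaces by Iusem, Reem and Svaiter [8] and by Cheng and Luo [5], again for bijections.

Non-surjective maps have been studied under lattice hypotheses [1, 6], [2, §4.3]. In [2], Artstein-Avidan, Florentin and Milman note that $\varphi\mapsto\varphi+x_1^2$ is a non-surjective order embedding.

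V. Milman asked whether order and additivity together make surjectivity unnecessary. The strongest previous answer that I know of is the main theorem of [10].

**Theorem (Rotem).** *Suppose that $S:\mathrm{LC}\to\mathrm{Cvx}$ satisfies:*

1. *$S$ is an order embedding;*
2. *$S\mathbf 1_K=h_K$ for every nonempty closed convex set $K$;*
3. *the range of $S$ is closed under addition.*

*Then $Sf(y)=C\,h_f(y/C)$ for some $C>0$.*

Rotem also gave a one-parameter family of nonstandard maps satisfying (1) and (2), coming from $\alpha$-concave functions.

### New results

The first theorem contains both Rotem's theorem and the theorem of [3].

**Theorem A.** *Let $n\ge1$. If the range of an order embedding $S:\mathrm{LC}\to\mathrm{Cvx}$ contains the zero function and is closed under addition, then $S$ is standard. In particular, $S$ is surjective.*

To recover Rotem's theorem, note that (2) gives $S\mathbf 1_{\{0\}}=0$. Theorem A applies, and (2) for singletons then gives $\ell=0$ and $By=y/C$.

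The second theorem assumes nothing about addition. For $-\infty<\alpha<0$, put
$$\operatorname{base}_\alpha f=\frac{1-f^\alpha}{\alpha},\qquad I=(1/\alpha,\infty).$$
For $\alpha=0$, put $\operatorname{base}_0f=-\log f$ and $I=\mathbb R$. As in [10], $C_\alpha$ denotes the class of $f:\mathbb R^n\to[0,\infty)$ with $\operatorname{base}_\alpha f\in\mathrm{Cvx}$. These are the nonzero upper semicontinuous $\alpha$-concave functions, and $C_0=\mathrm{LC}$.

For $S:C_\alpha\to\mathrm{Cvx}$, let $\Sigma(S)\subset\mathbb R^n$ be the set of slopes of the affine functions in the range of $S$.

**Theorem B.** *Let $n\ge2$ and $-\infty<\alpha\le0$. For an order embedding $S:C_\alpha\to\mathrm{Cvx}$, the following are equivalent.*

**(a)** *$\Sigma(S)$ has an interior point.*

**(b)** *Whenever $fg\equiv0$, the functions $Sf$ and $Sg$ have no common affine minorant.*

**(c)** *There are an affine bijection $A$ of $\mathbb R^n$ and a convex function $u:\mathbb R^n\times I\to\mathbb R$, strictly increasing in its last variable, such that*
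$$Sf(y)=\sup_{x:\,f(x)>0}\big\{\langle Ax,y\rangle-u\big(x,\operatorname{base}_\alpha f(x)\big)\big\}.$$

*Every pair $(A,u)$ as in (c) defines an order embedding, and the embedding determines the pair.*

We also obtain all solutions of Rotem's axioms (1) and (2), in every dimension. Axiom (2) is needed only for points.

**Corollary 1.** *Let $n\ge1$ and $-\infty<\alpha\le0$. The order embeddings $S:C_\alpha\to\mathrm{Cvx}$ with $S\mathbf 1_{\{a\}}=\langle a,\cdot\rangle$ for all $a$ are exactly the maps*
$$Sf=(u\circ\operatorname{base}_\alpha f)^*,$$
*where $u:I\to\mathbb R$ is convex and strictly increasing, and $u(0)=0$. All of them satisfy $S\mathbf 1_K=h_K$.*

The third theorem removes surjectivity from [4]. It answers Milman's question with no normalization, and the only consequence of the order axiom that it uses is injectivity.

**Theorem C.** *Let $n\ge1$. Suppose that $S:\mathrm{LC}\to\mathrm{Cvx}$ is injective, and that $S(f\star g)=Sf+Sg$ whenever $f\star g\in\mathrm{LC}$. Then $Sf(y)=C\,h_f(By)$ for some $C>0$ and some affine bijection $B$.*

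Section 5 gives further consequences, including a characterization of Rotem's one-parameter family. Section 7 shows that several natural weakenings of our hypotheses are insufficient.

## 2. Preliminaries

As in [3, 10], we use affine functions and *delta functions*. The delta function $\delta_{a,t}$ equals $t$ at $a$ and $\infty$ elsewhere. We write $\iota_a=\delta_{a,0}$, and identify real numbers with constant functions. Note that
$$\varphi\le\delta_{a,t}\iff\varphi(a)\le t.$$

**(F1)** *The minorants of $\varphi$ in $\mathrm{Cvx}$ form a chain if and only if $\varphi$ is affine. In that case they are the functions $\varphi-c$ with $c\ge0$.*

Indeed, $\varphi$ is the supremum of its affine minorants, and comparable affine functions have the same slope. For the converse, a convex function bounded above on $\mathbb R^n$ is constant.

**(F2)** *The majorants of $\varphi$ in $\mathrm{Cvx}$ form a chain if and only if $\varphi$ is a delta function.*

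This holds because two delta functions are comparable exactly when they are located at the same point.

Apart from standard convex analysis [9], we use one external result, a special case of [11, Theorem 3]. It is needed only for Theorem B.

**Theorem (Shiffman).** *Let $n\ge2$, and let $\Omega\subset\mathbb R^n$ be nonempty, open and convex. A continuous injection $\Omega\to\mathbb R^n$ that takes collinear points to collinear points is the restriction of a projective transformation of $\mathbb{RP}^n$.*

A projective transformation taking $\mathbb R^n$ into $\mathbb R^n$ is affine, because the preimage of the hyperplane at infinity is a projective hyperplane that misses $\mathbb R^n$.

## 3. Proof of Theorem A

Put $T\varphi=S(e^{-\varphi^*})$, so that $Sf=Th_f$. Then $T:\mathrm{Cvx}\to\mathrm{Cvx}$ is an order embedding with the same range $\mathcal R$ as $S$.

Let $T\varphi_0=0$. The minorants of $\varphi_0$ embed in a chain, so $\varphi_0$ is affine by (F1). Replacing $T$ by $\varphi\mapsto T(\varphi+\varphi_0)$, we may assume that $T0=0$.

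**Step 1: $T$ maps the constants onto the constants.**

If $T\varphi$ is constant, then $\varphi$ is affine by (F1). It is also comparable with $0$, so it is constant.

Conversely, $T(t)$ is a negative constant for $t<0$, by (F1). Let $t>0$. For $k\in\mathbb N$, the function $F_k=T(t)+kT(-1)$ belongs to $\mathcal R$ and lies below $T(t)$. Hence $F_k=T(s_k)$ for a constant $s_k$. For large $k$, the function $F_k$ takes a negative value, so $s_k<0$. Thus $F_k$, and therefore $T(t)$, is constant.

So $\gamma(t)=T(t)$ defines a strictly increasing function $\mathbb R\to\mathbb R$. Its image $\Gamma$ is the set of constants in $\mathcal R$. It is therefore an uncountable additive semigroup containing $0$ and numbers of both signs.

As in [10], it follows that $\Gamma$ is dense. To see this, take $x,y\in\Gamma$ of opposite signs. By Dirichlet's approximation theorem, $kx+my$ is arbitrarily close to $0$ for suitable integers $k\ge1$ and $m\ge0$. Since $(k-1)x+my\in\Gamma$, we get $-x\in\overline\Gamma$. Thus $\overline\Gamma$ is an uncountable closed subgroup of $\mathbb R$, and so equals $\mathbb R$.

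A monotone function $\mathbb R\to\mathbb R$ with dense image is onto. Hence $\Gamma=\mathbb R$.

**Step 2: after scaling, $T$ commutes with adding constants.**

Fix $s>0$. By Step 1, $\mathcal R+\gamma(s)=\mathcal R$. Therefore
$$\sigma\varphi=T^{-1}\big(T\varphi+\gamma(s)\big)$$
is an order automorphism of $\mathrm{Cvx}$, and $\sigma\varphi\ge\varphi$. On constants it acts by the increasing bijection
$$G(t)=\gamma^{-1}\big(\gamma(t)+\gamma(s)\big).$$

Since $\sigma\delta_{a,t}\ge\delta_{a,t}$, we have $\sigma\delta_{a,t}=\delta_{a,t'}$ for some $t'$. Comparison with constants gives $t'=G(t)$. Comparison with delta functions then gives $\sigma\varphi=G\circ\varphi$ for every $\varphi$, where $G(\infty)=\infty$.

Apply $\sigma$ and $\sigma^{-1}$ to the function $x\mapsto x_1$. We find that both $G$ and $G^{-1}$ are convex, so $G$ is affine. Since $G(t)>t$ for all $t$ and $G(0)=s$, we have $G(t)=t+s$.

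Thus $\gamma$ is additive and increasing, so $\gamma(t)=Ct$ with $C>0$. Also $T(\varphi+s)=T\varphi+Cs$. Dividing $T$ by $C$, we may assume that
$$T(t)=t,\qquad T(\varphi+t)=T\varphi+t\qquad(t\in\mathbb R).$$
In particular, $\inf T\varphi=\inf\varphi$.

**Step 3: point evaluations.**

Put $F_a=T\iota_a$ and $D_a=\operatorname{dom}F_a\ne\emptyset$. We claim that
$$T\psi(x)=\psi(a)\qquad\text{if $x\in D_a$ and $\psi\in\mathrm{Cvx}$ is bounded below.}\tag{3.1}$$

We may assume that $\psi\ge0$, so $T\psi\ge0$. If $F_a+T\psi\equiv\infty$, then $T\psi=\infty$ on $D_a$. Otherwise $F_a+T\psi$ belongs to $\mathcal R$ and majorizes $F_a$. It then equals $T\delta_{a,t}=F_a+t$ for some $t$. In either case, $T\psi$ is constant on $D_a$.

Taking $\psi=\iota_a$ and using $\inf F_a=0$, we see that $F_a=0$ on $D_a$. Consequently
$$\psi(a)\le t\iff T\psi\le F_a+t\iff T\psi\le t\text{ on }D_a.$$
This proves (3.1).

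Applying (3.1) to the functions $\iota_{a'}$ shows that the sets $D_a$ are pairwise disjoint. Let $D=\bigcup_aD_a$, and define a surjection $\pi:D\to\mathbb R^n$ by $\pi=a$ on $D_a$.

**Step 4: $\pi$ is affine.**

Suppose that two finite convex combinations of points of $D$ agree:
$$z=\sum_i\lambda_ix_i=\sum_j\mu_jy_j.$$
Let $\ell$ be a linear functional. Choose $M$ larger than all the numbers $|\ell(\pi x_i)|$ and $|\ell(\pi y_j)|$, and put $\psi_\pm=\max(M\pm\ell,0)$.

The function $T\psi_++T\psi_-$ is nonnegative, and it is finite on $D$. It therefore equals $T\chi$ for some $\chi\ge0$. By (3.1), $\chi=\psi_++\psi_-\ge2M$. Convexity and (3.1) now give
$$2M\le T\psi_+(z)+T\psi_-(z)\le2M+\ell\Big(\sum_i\lambda_i\pi x_i-\sum_j\mu_j\pi y_j\Big).$$
Since $\ell$ is arbitrary, $\sum\lambda_i\pi x_i=\sum\mu_j\pi y_j$.

Thus $\pi$ respects every affine dependence, and it extends to an affine map $B:\operatorname{aff}D\to\mathbb R^n$. Since $B(D)=\mathbb R^n$, a dimension count shows that $\operatorname{aff}D=\mathbb R^n$ and that $B$ is bijective.

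Hence $D_a=\{B^{-1}a\}$ and $T\delta_{a,t}=\delta_{B^{-1}a,t}$. Comparison with delta functions gives $T\varphi=\varphi\circ B$ for every $\varphi\in\mathrm{Cvx}$. Undoing the normalizations, we obtain $Sf=C(h_f-\varphi_0)\circ B$. ∎

## 4. Proof of Theorem B

Let $\mathrm{Cvx}_I$ consist of the functions in $\mathrm{Cvx}$ with values in $I\cup\{\infty\}$. The map $\operatorname{base}_\alpha$ is an order-reversing bijection from $C_\alpha$ onto $\mathrm{Cvx}_I$. Thus
$$U(\operatorname{base}_\alpha f)=(Sf)^*$$
defines an order embedding $U:\mathrm{Cvx}_I\to\mathrm{Cvx}$. The set $\Sigma=\Sigma(S)$ consists of the locations of the delta functions in the range of $U$.

In these terms, (b) says that $U$ preserves disjointness of domains. Condition (c) says that
$$U\varphi(Ax)=u(x,\varphi(x)),\qquad\text{where }u(x,\infty)=\infty.\tag{4.1}$$

Suppose that $(A,u)$ is as in (c). Then $u$ is continuous, and $u(x,t)\to\infty$ as $t\to\infty$. The function $x\mapsto u(x,\varphi(x))$ is proper and convex. It is also lower semicontinuous: if $x_k\to x$ and $t\in I$ satisfies $t<\varphi(x)$, then $\liminf u(x_k,\varphi(x_k))\ge u(x,t)$, and we can let $t\uparrow\varphi(x)$.

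Strict monotonicity of $u$ shows that (4.1) defines an order embedding. It satisfies
$$\operatorname{dom}U\varphi=A(\operatorname{dom}\varphi),\qquad U\delta_{a,t}=\delta_{Aa,u(a,t)}.$$
This proves (c)⇒(a), (c)⇒(b), and the last sentence of the theorem.

For the other implications, let $U$ be any order embedding, and put
$$D(a)=\bigcup_{t\in I}\operatorname{dom}U\delta_{a,t}\ne\emptyset.$$

### 4.1. Two lemmas valid for all $n\ge1$

**Lemma 1.** *If $D(a)=\{Aa\}$ for all $a$, where $A$ is an affine bijection, then (c) holds.*

*Proof.* We may assume that $A$ is the identity. Write $U\delta_{a,t}=\delta_{a,u(a,t)}$. Then $u$ is strictly increasing in $t$, and
$$U\varphi(a)\le u(a,t)\iff\varphi(a)\le t.\tag{4.2}$$
Let $u_-(a,t)=\sup\{u(a,s):s\in I,\ s<t\}$.

Take $a_0\ne a_1$, $t_0,t_1\in I$ and $0<\lambda<1$, and put $(a_\lambda,t_\lambda)=(1-\lambda)(a_0,t_0)+\lambda(a_1,t_1)$. Given $s\in I$ with $s<t_\lambda$, choose $\varepsilon>0$ such that $s<t_\lambda-\varepsilon$ and $t_0-\varepsilon,\,t_1-\varepsilon\in I$. Let $\varphi$ be affine on $[a_0,a_1]$, with $\varphi(a_i)=t_i-\varepsilon$, and infinite elsewhere. By (4.2) and the convexity of $U\varphi$,
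$$u(a_\lambda,s)<U\varphi(a_\lambda)\le(1-\lambda)u_-(a_0,t_0)+\lambda u_-(a_1,t_1).$$
Hence $u_-$ is convex on every nonvertical segment in $\mathbb R^n\times I$.

Choose a basis of $\mathbb R^{n+1}$ consisting of nonvertical vectors. In these coordinates $u_-$ is finite and separately convex, so it is continuous. We recall the reason. On a small box, $u_-$ is bounded above by its largest value $M$ at a vertex. It is bounded below by repeated use of $u_-(z)\ge2u_-(\frac{z+z'}2)-M$, where $z'$ is obtained by reflecting one coordinate of $z$ about the centre. On a smaller box it is therefore uniformly Lipschitz in each variable.

By continuity, $u_-$ is convex on vertical segments too. The inequalities $u_-(a,t)\le u(a,t)\le u_-(a,t+\varepsilon)$ give $u=u_-$. So $u$ is convex and continuous, and $u(a,t)\to\infty$ as $t\to\infty$. Now (4.2) gives (4.1). ∎

Let $b\in\Sigma$. By (F2), a preimage of a delta function at $b$ is itself a delta function. Since $U$ preserves and reflects comparability, the location $p(b)$ of this preimage depends only on $b$, and $p:\Sigma\to\mathbb R^n$ is injective. It follows from the definitions that
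$$b\in D(p(b)),\qquad\text{and}\qquad D(a)\ne\{b\}\ \text{ if }a\ne p(b).\tag{4.3}$$

The next lemma is our substitute for surjectivity.

**Lemma 2.** *Let $b\in\Sigma$, $a\in\mathbb R^n$ and $w\in D(a)$. Then $p(b')\in[p(b),a]$ for all $b'\in\Sigma\cap[b,w]$ sufficiently close to $b$.*

*Proof.* Let $\Phi=\sup_{t\in I}U(t)$ be the supremum of the images of the constant functions. It is lower semicontinuous, possibly identically $\infty$. We claim that, for $x\in\Sigma$ and $\varphi\in\mathrm{Cvx}_I$,
$$p(x)\in\operatorname{dom}\varphi\iff U\varphi(x)<\Phi(x).\tag{4.4}$$

For all large $t$ we can write $U\delta_{p(x),t}=\delta_{x,v(t)}$. For such $t$ and every $\psi\in\mathrm{Cvx}_I$,
$$U\psi(x)\le v(t)\iff\psi(p(x))\le t.$$
If $\varphi(p(x))<\infty$, then for large $t$,
$$U\varphi(x)\le v(t)<U(t+1)(x)\le\Phi(x).$$
If $\varphi(p(x))=\infty$, then $U\varphi(x)>v(t)\ge U(t)(x)$ for all large $t$, so $U\varphi(x)\ge\Phi(x)$. This proves (4.4).

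Choose $t$ with $w\in\operatorname{dom}U\delta_{a,t}$. Let $\varphi$ equal $t$ on $[p(b),a]$ and $\infty$ elsewhere. Then $U\varphi(w)<\infty$ and $U\varphi(b)<\Phi(b)$. Since $U\varphi$ is convex and $\Phi$ is lower semicontinuous, $U\varphi(b')<\Phi(b')$ for all $b'\in[b,w]$ near $b$. Now apply (4.4) at $b'$. ∎

### 4.2. Proof that (a) implies (c)

Let $\Omega\subset\Sigma$ be an open ball. Lemma 2 and the injectivity of $p$ give:

$(*)$ *If $b\in\Omega$, $a\ne p(b)$ and $w\in D(a)\setminus\{b\}$, then $p$ maps an initial part of $(b,w]$ into $(p(b),a]$.*

By (4.3), such a point $w$ exists for every $a\ne p(b)$.

**Step 1: $p$ preserves strict betweenness on $\Omega$.**

Suppose that $w,w'\in\Omega$ lie on the same open ray from $b\in\Omega$. By $(*)$ and (4.3), the segments $(p(b),p(w)]$ and $(p(b),p(w')]$ meet. So $p(w)$ and $p(w')$ lie on the same open ray from $p(b)$. Applying this at both ends of a collinear triple proves the assertion.

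In particular, preimages of convex sets under $p|_\Omega$ are convex.

**Step 2: $p$ preserves affine independence on $\Omega$.**

Fix $b\in\Omega$. By $(*)$, the set $p(\Omega)$ meets every open ray from $p(b)$. Hence it affinely spans $\mathbb R^n$.

Let $x_0,\dots,x_n\in\Omega$ be affinely independent, and let $E=\operatorname{aff}\{p(x_0),\dots,p(x_n)\}$. By Step 1, $p^{-1}(E)$ contains the simplex spanned by the $x_i$. It then contains every chord of $\Omega$ through an interior point of that simplex. Thus $p(\Omega)\subset E$, so $E=\mathbb R^n$. Smaller independent sets extend to independent $(n+1)$-tuples in $\Omega$.

**Step 3: $p$ is continuous on $\Omega$.**

Take distinct $b,b_1\in\Omega$ and any $a\in(p(b),p(b_1))$. By $(*)$, there is $b'\in\Omega$ with $p(b')\in(p(b),a]$. Step 2 shows that $b,b',b_1$ are collinear, and Step 1 then gives $b'\in(b,b_1)$.

So, given $\varepsilon>0$, every open ray from $b$ contains a point of $\Omega$ whose image is within $\varepsilon$ of $p(b)$. Choose such a point in each of the $2n$ directions $\pm e_i$. Their convex hull is a neighbourhood of $b$, and by Step 1 it is mapped into the $\varepsilon$-ball about $p(b)$.

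**Step 4: every $D(a)$ is a point.**

By Shiffman's theorem, $p$ agrees on $\Omega$ with a projective transformation $P$. Let $a\in\mathbb R^n$ and $w\in D(a)$. Since $P(\Omega)$ is open and $n\ge2$, we can choose $b_1,b_2\in\Omega\setminus\{w\}$ such that $a,Pb_1,Pb_2$ are not collinear.

By $(*)$, $P$ maps the projective line through $b_i$ and $w$ onto the line through $Pb_i$ and $a$. The two image lines meet only at $a$, so $Pw=a$.

Thus $D(a)=\{P^{-1}a\}$ for every $a\in\mathbb R^n$. In particular, $P^{-1}$ maps $\mathbb R^n$ into $\mathbb R^n$, so it is affine. Lemma 1 gives (c). ∎

### 4.3. Proof that (b) implies (c)

The next lemma uses Radon partitions and the countability of disjoint families of open sets. These tools appear in the study of lattice homomorphisms [6, 1]. A related observation on order types is made in [7, Remark 2.3].

**Lemma 3.** *Let $n\ge2$. Suppose that $g:\mathbb R^n\to\mathbb R^n$ satisfies*
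$$\operatorname{conv}X\cap\operatorname{conv}Y=\emptyset\ \Longrightarrow\ \operatorname{conv}g(X)\cap\operatorname{conv}g(Y)=\emptyset$$
*for all finite sets $X,Y$. Then $g$ is an affine bijection.*

*Proof.* The map $g$ is injective, and the hypothesis extends at once to infinite sets.

Let $x_i$ be finitely many distinct points, and let $(\mu_i)$ be a nonzero affine dependence of the points $g(x_i)$. Apply the hypothesis to $\{x_i:\mu_i>0\}$ and $\{x_i:\mu_i<0\}$. We obtain a nonzero affine dependence $(\lambda_i)$ of the $x_i$ such that $\lambda_i\mu_i>0$ whenever $\lambda_i\ne0$. Any $n+2$ points are affinely dependent, so this has three consequences.

(i) The map $g$ preserves affine independence.

(ii) Suppose that $x_1,\dots,x_n$ span a hyperplane strictly separating $x^+$ and $x^-$. Then the same is true of the images. Indeed, in every nonzero dependence of these $n+2$ points, the coefficients of $x^+$ and $x^-$ are nonzero and have the same sign. This passes to the images, and (i) shows that neither $g(x^+)$ nor $g(x^-)$ lies on the image hyperplane.

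(iii) The interior of an $n$-simplex is mapped into the convex hull of the images of its vertices. Hence $g$ is locally bounded.

**Step 1: $g$ is continuous at almost every point of each hyperplane $H$.**

Choose linear coordinates $\xi_1,\dots,\xi_n$, none of which is constant on $H$. Let $v_1,\dots,v_n$ be the dual basis, and put
$$Z_{i,s}=\bigcap_{\varepsilon>0}\overline{\operatorname{conv}}\;g\big(\{|\xi_i-s|<\varepsilon\}\big).$$
The closures of disjoint convex sets have disjoint interiors. So, for fixed $i$, the convex sets $Z_{i,s}$ have pairwise disjoint interiors. For $s$ outside a countable set $N_i$, the set $Z_{i,s}$ therefore lies in a hyperplane.

Suppose that $\xi_i(x)\notin N_i$ for all $i$. This holds for almost every $x\in H$ with respect to $(n-1)$-dimensional measure. By (i), the hyperplane containing $Z_{i,\xi_i(x)}$ must be
$$\operatorname{aff}\big(\{g(x)\}\cup\{g(x+v_j):j\ne i\}\big).$$
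Again by (i), these $n$ hyperplanes meet only at $g(x)$. Every cluster value of $g$ at $x$ belongs to all of them. By (iii), $g$ is continuous at $x$.

**Step 2: for each hyperplane $H$, there is a hyperplane $H'$ containing $g(H)$ and all cluster values of $g$ at points of $H$.**

Choose affinely independent points $x_1,\dots,x_n\in H$ at which $g$ is continuous, and let $H'=\operatorname{aff}\{g(x_1),\dots,g(x_n)\}$.

Suppose that $y_k\to a\in H$ and $g(y_k)\to z$. Constant sequences are allowed. After reordering, $a,x_1,\dots,x_{n-1}$ are affinely independent. Let $\nu$ be a unit normal to $H$, and let $\varepsilon>0$. For large $k$, the points $y_k,x_1,\dots,x_{n-1}$ span a hyperplane strictly separating $x_n+\varepsilon\nu$ from $x_n-\varepsilon\nu$.

Let $\Delta(z,w)$ be the signed volume of the simplex with vertices $z,g(x_1),\dots,g(x_{n-1}),w$. Applying (ii) and letting $k\to\infty$, we get
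$$\Delta\big(z,g(x_n+\varepsilon\nu)\big)\,\Delta\big(z,g(x_n-\varepsilon\nu)\big)\le0.$$
Letting $\varepsilon\to0$ gives $\Delta(z,g(x_n))^2\le0$. Hence $z\in H'$.

**Step 3: conclusion.**

Every point is a vertex of an $n$-simplex. Apply Step 2 to the hyperplanes of the $n$ facets through that vertex. By (i) and (iii), $g$ is continuous there.

Similarly, every line contains an edge of an $n$-simplex. Applying Step 2 to the $n-1$ facets containing that edge shows that the line is mapped into a line.

By Shiffman's theorem, $g$ is projective. It maps $\mathbb R^n$ into $\mathbb R^n$, so it is an affine bijection. ∎

Now assume (b), and choose any points $g(a)\in D(a)$. Let $X,Y$ be nonempty finite sets with disjoint convex hulls. Choose $t\in I$ so small that $g(a)\in\operatorname{dom}U\delta_{a,t}$ for all $a\in X\cup Y$.

Let $\varphi$ and $\psi$ equal $t$ on $\operatorname{conv}X$ and $\operatorname{conv}Y$ respectively, and $\infty$ elsewhere. Then
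$$\operatorname{conv}g(X)\subset\operatorname{dom}U\varphi,\qquad\operatorname{conv}g(Y)\subset\operatorname{dom}U\psi.$$
These sets are disjoint by (b). Lemma 3 shows that $g$ is an affine bijection.

This holds for every choice of $g$, and two affine maps cannot differ at exactly one point. So each $D(a)$ is a singleton, and Lemma 1 gives (c). This completes the proof of Theorem B. ∎

## 5. Consequences

**Proof of Corollary 1.** The normalization says that $U\iota_a=\iota_a$ for all $a$. So $\Sigma=\mathbb R^n$ and $p$ is the identity.

Suppose that $w\in D(a)$ and $w\ne a$, and let $b=(a+w)/2$. Lemma 2 says that the points of $[b,w]$ near $b$ lie in $[b,a]$, which is false. Thus $D(a)=\{a\}$. Lemma 1 gives $U\varphi(x)=u(x,\varphi(x))$, with $u(x,0)=0$.

For $t\in I$, choose $\theta\in(0,1)$ with $t/(1-\theta)\in I$. Convexity gives
$$u(x,t)\le\theta\,u(x/\theta,0)+(1-\theta)\,u\big(0,t/(1-\theta)\big).$$
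The right side does not depend on $x$. So the convex function $u(\cdot,t)$ is bounded above, and is therefore constant.

The converse was checked at the start of Section 4, by an argument valid for all $n\ge1$. Finally, $u(0)=0$ gives $S\mathbf 1_K=h_K$. ∎

Part (i) of the next corollary characterizes Rotem's family $h_f^{(\eta)}=(\operatorname{base}_\eta f)^*$, $\eta\le0$. Rotem observed that his sum of $\alpha$-concave functions is not always defined. Part (ii) shows that no other order embedding extending the support function avoids this.

**Corollary 2.** *Let $S$ be as in Corollary 1.*

**(i)** *Let $\alpha=0$. Then $Sf(y)=C\,h_f^{(\eta)}(y/C)$ for some $C>0$ and $\eta\le0$ if and only if, for every $\lambda>0$, there are $c>0$ and $d\in\mathbb R$ such that*
$$S(\lambda f)(y)=c\,Sf(y/c)+d\qquad\text{for all }f,y.$$

**(ii)** *If $\alpha<0$, the range of $S$ is not closed under addition.*

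*Proof.* (i) Put $s=-\log\lambda$. After taking Legendre transforms and using $u(0)=0$, the condition becomes
$$u(t+s)=c(s)u(t)+u(s).$$
Symmetry in $s$ and $t$ gives $c=1+\kappa u$ for a constant $\kappa$.

If $\kappa=0$, then $u$ is linear, which is the case $\eta=0$. Otherwise $c$ is continuous and $c(s+t)=c(s)c(t)$, so $u(t)=(e^{-\eta t}-1)/\kappa$. Convexity and strict monotonicity force $\kappa>0$ and $\eta<0$. Thus $u(-\log f)=C\operatorname{base}_\eta f$ with $C=-\eta/\kappa$. Conversely, all these functions $u$ satisfy the equation.

(ii) A convex increasing function on $(1/\alpha,\infty)$ is bounded below. Hence $Sf(0)\le-\inf u<\infty$ for all $f$. But $S(2\cdot\mathbf 1_{\{0\}})$ is a positive constant, so its large integer multiples are not in the range. ∎

Theorem B also classifies embeddings that preserve only one lattice operation.

**Corollary 3.** *Let $n\ge2$. The injective self-maps of $\mathrm{Cvx}\cup\{\infty\}$ that fix $\infty$ and preserve the maximum of two functions are exactly the maps (4.1), with $(A,u)$ as in Theorem B and $I=\mathbb R$.*

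*Proof.* Such a map is an order embedding, since $\varphi\le\psi$ means $\max(\varphi,\psi)=\psi$. It preserves disjointness of domains, since disjointness means $\max(\varphi,\psi)\equiv\infty$. Apply (b)⇒(c). The converse is immediate. ∎

## 6. Proof of Theorem C

Again put $T\varphi=S(e^{-\varphi^*})$. Then $T$ is injective. Moreover,
$$T(\varphi+\psi)=T\varphi+T\psi\tag{6.1}$$
if $\psi$ is finite everywhere, or if $\psi=\iota_a$ with $a\in\operatorname{dom}\varphi$. In both cases the infimal convolution of $\varphi^*$ and $\psi^*$ equals $(\varphi+\psi)^*$, so the relevant Asplund sum belongs to $\mathrm{LC}$. The first case follows from [9, Theorem 16.4], and the second is a direct computation. We use no other instances of additivity.

**Step 1: affine functions and point evaluations.**

Let $W=\operatorname{dom}T0$. By (6.1), $T0=0$ on $W$, and $\operatorname{dom}T\varphi\subset W$ for all $\varphi$.

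For affine $\ell$ we have $T\ell+T(-\ell)=T0$. So $T\ell$ is finite, convex and concave on $W$, and it extends to an affine function on $E=\operatorname{aff}W$. With $\xi_i$ denoting the coordinate functions, define the following affine functions on $E$:
$$m_c=T(c),\qquad m=m_1,\qquad\pi_i=T\xi_i,\qquad q_c=T(c\,\xi_1).$$
Write $\pi=(\pi_1,\dots,\pi_n)$. The map $c\mapsto m_c$ is additive, and hence $\mathbb Q$-linear.

Let $W_a=\operatorname{dom}T\iota_a$. The identity $\varphi+\iota_a=\varphi(a)+\iota_a$ gives
$$T\varphi(y)=m_{\varphi(a)}(y)\qquad(y\in W_a,\ a\in\operatorname{dom}\varphi).\tag{6.2}$$
Since $T(1+\iota_a)\ne T\iota_a$, there is a point $y_a\in W_a$ with $m(y_a)\ne0$.

For $a\in\mathbb Q^n$, (6.2) gives
$$(m,\pi)(y)=m(y)\,(1,a)\qquad(y\in W_a).\tag{6.3}$$
Evaluating at the points $y_a$ shows that $m,\pi_1,\dots,\pi_n$ are linearly independent. So $E=\mathbb R^n$, and these $n+1$ functions form a basis of the affine functions on $\mathbb R^n$.

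**Step 2: $m_c=cm$ for every real $c$.**

Write $m_c=L_c(m,\pi)$ and $q_c=Q_c(m,\pi)$, where $L_c$ and $Q_c$ are linear forms on $\mathbb R^{n+1}$. For $a\in\mathbb Q^n$, (6.2) gives $q_c(y_a)=a_1m_c(y_a)$. By (6.3),
$$Q_c(1,a)=a_1L_c(1,a).$$
This is a polynomial identity in $a$, and its left side has degree at most one. So $L_c(1,a)$ is a constant $\gamma(c)$, and
$$m_c=\gamma(c)m,\qquad q_c=\gamma(c)\pi_1.$$

Now let $a\in\mathbb R^n$ be arbitrary. Evaluating the second identity at $y_a$ and using (6.2) gives $\gamma(ca_1)=\gamma(c)\gamma(a_1)$.

Thus $\gamma$ is additive and multiplicative, with $\gamma(1)=1$. It takes squares to squares, so it is monotone, and hence it is the identity. In particular, (6.3) holds for all $a\in\mathbb R^n$.

**Step 3: the formula on $\operatorname{dom}\varphi$.**

Write the constant function $1$ as $L(m,\pi)$, with $L$ linear. Then $1=m(y_a)L(1,a)$ for every $a$. The affine function $a\mapsto L(1,a)$ has no zero, so it is constant. Hence $m$ is a nonzero constant $C$, and $B=\pi/C$ is an affine bijection.

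By (6.3), $W_a=\{B^{-1}a\}$. By (6.2), the function
$$\widetilde\varphi=C^{-1}(T\varphi)\circ B^{-1}$$
agrees with $\varphi$ on $\operatorname{dom}\varphi$. Taking $\varphi(x)=|x|^2$ shows that $C>0$. So $\widetilde\varphi\in\mathrm{Cvx}$ for every $\varphi$.

**Step 4: the formula elsewhere.**

Let $d$ be the distance function to $\operatorname{dom}\varphi$. It is finite and convex, and $\varphi+d=\varphi$. By (6.1) and Step 3, $\widetilde\varphi+d=\widetilde\varphi$. Hence $\widetilde\varphi=\infty$ outside $\overline{\operatorname{dom}\varphi}$.

Finally, let $a\in\overline{\operatorname{dom}\varphi}$, and let $b$ lie in the relative interior of $\operatorname{dom}\varphi$. Then $[b,a)\subset\operatorname{dom}\varphi$. The values of both $\varphi$ and $\widetilde\varphi$ at $a$ are their limits along this segment [9, Corollary 7.5.1]. Thus $\widetilde\varphi=\varphi$ everywhere, that is, $T\varphi=C\,\varphi\circ B$. ∎

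## 7. Sharpness

Throughout this section, $\alpha=0$.

**Example 1: the zero function is needed in Theorem A.** The map $Sf=e^{h_f}$ is an order embedding. Its range is closed under addition, because $\log(e^\varphi+e^\psi)$ is convex and lower semicontinuous for $\varphi,\psi\in\mathrm{Cvx}$. It is not standard. It also fails (c), since $\Sigma(S)=\{0\}$.

**Example 2: "order embedding" cannot be replaced by "monotone injection" in Theorem A or in (a)⇒(c).** Let
$$Sf=h_f+\arctan h_f(0),\qquad\text{where }\arctan\infty=\pi/2.$$
This is a monotone bijection onto $\mathrm{Cvx}$, and $S\mathbf 1_K=h_K$ for all $K$. It is not standard, since $S(e^t\mathbf 1_{\{0\}})=t+\arctan t$. Nor does it satisfy (c): otherwise it would be an order embedding, and Theorem A would make it standard.

**Example 3: Theorem B fails for $n=1$.** Put
$$U\varphi(x)=\exp\big(\varphi(\sinh x)+x\sinh x-\cosh x\big).$$
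If $\varphi$ is affine with slope $\lambda$, the exponent $\theta$ satisfies $\theta'=(\lambda+x)\cosh x$. Therefore
$$\theta''+(\theta')^2=\cosh x+\theta'\tanh x+(\theta')^2\ge\tfrac34,$$
and $U\varphi$ is convex. Taking suprema gives $U\varphi\in\mathrm{Cvx}$ for every $\varphi\in\mathrm{Cvx}$.

This order embedding satisfies (a) and (b). It takes delta functions at $a$ to delta functions at $\operatorname{arsinh}a$, so it does not satisfy (c).

**Example 4: for $n\ge3$, it is not enough in (a) that $\Sigma(S)$ be dense in an open set.**

Choose a countable dense set $Q\subset(1,2)^n$ on which $b\mapsto b_2/b_1$ is injective. We can then choose $g:\mathbb R\to\mathbb R^n$ such that
$$g(\mathbb R)\supset Q,\qquad g_1(s)\ge1,\qquad g_2(s)=s\,g_1(s),\qquad|g_3(s)|\le2.$$
Let $\Lambda=\mathbb Re_1$, and let $V_1,V_2,\dots$ be a base of open subsets of $(\mathbb R^n\setminus\Lambda)\times\mathbb R$. For $f=e^{-\varphi}$, put $N(f)=\{k:V_k\cap\operatorname{epi}\varphi\ne\emptyset\}$. With $\sup\emptyset=-\infty$, define
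$$Sf(y)=\max\Big\{\sup_{s\in\mathbb R}\big[\langle g(s),y\rangle-g_1(s)\varphi(se_1)\big],\ \sup_{k\in N(f)}(ky_3-k^2)\Big\}.$$

This is the supremum of a nonempty family of affine functions, and it is monotone in $f$. Moreover,
$$Sf(c,v,0,\dots,0)\le0\iff c+vs\le\varphi(se_1)\text{ for all }s.$$
Hence $Sf\in\mathrm{Cvx}$, and $Sf\le S\tilde f$ implies $f\le\tilde f$ on $\Lambda$.

Suppose that $Sf\le S\tilde f$ and $k\in N(f)$. Choose $c,v$ with $S\tilde f(c,v,0,\dots,0)\le0$, and let $y=(c-4k,v,2k,0,\dots,0)$. Then $Sf(y)\ge k^2$. In the formula for $S\tilde f(y)$, the first supremum is at most $0$, and the second is
$$\sup_{j\in N(\tilde f)}\big(k^2-(j-k)^2\big).$$
This forces $k\in N(\tilde f)$. So $N(f)\subset N(\tilde f)$. Since epigraphs are closed, $f\le\tilde f$ off $\Lambda$ as well.

Thus $S$ is an order embedding. Since $S\mathbf 1_{\{se_1\}}=\langle g(s),\cdot\rangle$, we have $\Sigma(S)\supset Q$. For $a\notin\Lambda$, the set $N(\mathbf 1_{\{a\}})$ is infinite, so $S\mathbf 1_{\{a\}}$ is not affine. Hence (c) fails.
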